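\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kcut}{$k$-\textsc{Cut}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}

\title{\textbf{The Number of Minimum $k$-Cuts:\\ A Short Proof via Crossing Families}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much work does it take to beat the Karger--Stein bound on the number of minimum $k$-cuts? Gupta, Lee and Li were the first to beat it, with an algorithm that lists all such cuts in $O(n^{1.981k})$ time for large $k$. Together with Harris, they later reached the optimal exponent $k$, using the sunflower lemma and a fine analysis of random contraction.

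We give a short, elementary and self-contained proof that a weighted graph has $O(n^k\log^k n)$ minimum $k$-cuts, and that they can be listed in $O(n^{k+2}\log^{k+1}n)$ time. One minimum spanning tree shows that only boundedly many light cuts can cross pairwise, and double counting then bounds the number of light cuts. Random contraction is analyzed with a linear potential and one convexity inequality.
\end{abstract}

\section{Introduction}

An instance of \kcut{} is a graph $G=(V,E,w)$ with $n$ vertices and positive edge weights. The task is to find a lightest set of edges whose removal leaves at least $k$ components. We write $\lambda_k$ for the optimum. Throughout, $k$ is fixed, and $O(\cdot)$ may hide factors that depend on $k$.

Goldschmidt and Hochbaum~\cite{GH94} showed that the problem is solvable in polynomial time. Random contraction~\cite{KS96} and tree packing~\cite{Tho08,CQX20} each list all minimum $k$-cuts in time $n^{2k+O(1)}$, while a cycle has $\binom nk$ of them. The exponent $2k$ stood until Gupta, Lee and Li~\cite{GLL19} lowered it to $1.981k$ for large $k$. Several proofs of their theorem are now available, and each takes substantial work.
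\begin{enumerate}
\item The original proof~\cite{GLL19} combines Thorup's tree packing, new extremal theorems on Venn diagrams of three sets, and a branching algorithm with an amortized analysis.
\item Gupta, Lee and Li~\cite{GLL20}, and then Gupta, Harris, Lee and Li~\cite{GHLL22}, reached the exponent $k$. The latter proof is the simplest we know of. It first counts the cuts of weight below $2\lambda_k/k$, using a strengthened sunflower lemma when all of them have a small side, and an induction over contracted graphs otherwise. It then derives a formula for the behavior of random contraction from differential equations, and verifies the formula by induction.
\item Cong and Xu~\cite{CX26} obtain sharper counts of near-minimum $k$-cuts. Their route goes through splitting off, tree packing, an outer recursion and a modified contraction process.
\end{enumerate}
This leaves a question: \emph{is there a short reason why the exponent is less than $2k$?} We give one, and it yields the exponent $k$ as well.

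\begin{theorem}[Enumeration Algorithm]\label{thm:main}
For every fixed $k\ge2$, a randomized algorithm lists all minimum $k$-cuts, with high probability, in $O(n^{k+2}\log^{k+1}n)$ time. For $k\ge3$ this is $O(n^{1.981k})$.
\end{theorem}

\begin{theorem}[Extremal Result]\label{thm:count}
For every fixed $k\ge2$, a graph has $O(n^k\log^kn)$ minimum $k$-cuts.
\end{theorem}

These statements contain the main theorem and corollary of~\cite{GLL19}. The bounds themselves are not new: \cite{GHLL22} has no logarithms in the count, and saves a factor of about $n^2$ in time by recursive contraction. Our contribution is the proof, which uses no outside theorem.

\subsection{Our Techniques}

Scale the weights so that $\lambda_k=k$, and call a vertex set \emph{light} if its boundary weighs less than $2$. The algorithm is ordinary random contraction. As in~\cite{GLL20,GHLL22}, we first count the light sets and then follow them through the contractions. We replace the argument for each of these two steps.

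\paragraph{A Simpler Case.}
Suppose that only $\varnothing$ and $V$ are light. When $r$ supernodes remain, each has degree at least $2$, so the edges between them weigh at least $r$. The next contraction destroys a given minimum $k$-cut with probability at most $k/r$. The cut therefore survives down to a constant number of supernodes with probability $\Omega(n^{-k})$.

\paragraph{The General Case.}
Light supernodes slow the process down, but all except a bounded number of them have degree above $1$, so they are themselves destroyed quickly. This observation, and the threshold $\lambda_k/(k-1)$ behind it, come from~\cite{GLL20,GHLL22}. We capture it in a potential $\Phi$, which is essentially the number of supernodes plus $2k$ times the number of surviving light sets. The potential falls as fast as $r$ does in the simpler case, and the cut survives with probability at least $\Phi^{-k}$.

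\paragraph{Connection to Cross-Free Families.}
It remains to show that there are few light sets. Suppose that $G$ fractionally packs one unit of spanning trees. In the spirit of Karger~\cite{Kar00}, a cut of weight below $2$ then meets some of the trees in a single edge. Two crossing cuts cannot both do this to the same tree, so $m$ pairwise crossing cuts must weigh at least $2m-1$ in total. In general there is no such packing: for $k\ge3$, a large clique has total weight less than $n-1$.

The main new point is that \emph{to compare a few cuts, we need only the few cells of their Venn diagram}. On so few cells, the partition inequalities of Nash-Williams and Tutte~\cite{NW61,Tut61} do follow from $\lambda_k=k$, after one preliminary partition of $V$. We apply these inequalities directly, through a minimum spanning tree, so the packing theorem is not needed. The outcome is that pairwise crossing families of light sets have bounded size. A counting argument of Lomonosov (see~\cite{KPT19}) then gives $O(n\log n)$ light sets.

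\subsection{Other Related Work}

Li and Vaughn~\cite{LV26} and Vaughn~\cite{Vau26} give faster algorithms for finding one minimum $k$-cut, which build on the light-cut bounds of~\cite{GHLL22}. Our preliminary partition is a size-restricted version of the partitions that define graph strength~\cite{Cun85}. Building a cheap $k$-cut from the Venn diagram of light cuts goes back to~\cite{GLL19}. Using only the cheapest pieces of the last cut, as we do in \S\ref{sec:extremal}, appears in the treatment of odd $k$ in~\cite{GHLL22}.

\paragraph{Cross-free families.}
Tomon~\cite{Tom26} recently proved that a family of subsets of an $N$-element set with no $m$ pairwise crossing members has size $O_m(N)$. Substituting this for Lemma~\ref{lem:lom} removes the logarithms from Theorem~\ref{thm:count}. We do not use it.

\section{Preliminaries}

\paragraph{Notation.}
For $A\subseteq V$, let $\partial A$ be the set of edges with exactly one end in $A$, and let $d(A):=w(\partial A)$. For $A\subseteq X\subseteq V$, let $d_X(A)$ be the weight of the edges between $A$ and $X\setminus A$. We say that $A$ is \emph{light in $X$} if $d_X(A)<2$, and \emph{light} if it is light in $V$. A set $A$ \emph{splits} $Y$ if $Y\cap A$ and $Y\setminus A$ are both nonempty. We write $H_n:=\sum_{i=1}^n1/i$.

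Parts of partitions are nonempty. For a partition $\cQ$ of a set $X\subseteq V$, let $w(\cQ)$ be the weight of the edges that join different parts of $\cQ$. The \emph{excess} of $\cQ$ is
\[
\ex(\cQ):=w(\cQ)-(|\cQ|-1).
\]
If one part of a partition $\cP$ is replaced by a partition $\cQ$ of that part, the result has excess $\ex(\cP)+\ex(\cQ)$.

The \emph{Venn partition} of $A_1,\dots,A_m\subseteq X$ puts two vertices of $X$ in the same \emph{cell} when they belong to exactly the same sets $A_i$. Two subsets of $X$ \emph{cross} if their Venn partition has four cells.

\paragraph{Normalization.}
Assume $n\ge k$. If $G$ already has $k$ or more components, the empty set is the only minimum $k$-cut. Otherwise $\lambda_k>0$, and for the analysis we scale the weights so that $\lambda_k=k$. Thus
\begin{equation}\label{eq:opt}
w(\cP)\ge k\qquad\text{for every partition $\cP$ of $V$ with at least $k$ parts.}
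\end{equation}
Removing a minimum $k$-cut leaves exactly $k$ components, and every removed edge joins two of them; otherwise an edge could be put back. So we identify minimum $k$-cuts with partitions of $V$ into $k$ parts of weight $k$.

\section{A Near-Linear Bound for Light Cuts}\label{sec:light}

This section shows that there are $O(n\log n)$ light sets. We state two bounds on crossing families in \S\ref{sec:sets} and combine them in \S\ref{sec:number}.

\subsection{Extremal Set Bounds}\label{sec:sets}

The first bound is classical, and we include its proof.

\begin{lemma}[Lomonosov]\label{lem:lom}
Let $\cR$ be a family of nonempty proper subsets of an $N$-element set $X$, closed under complementation. If every pairwise crossing subfamily has at most $m$ members, then $|\cR|\le 2mNH_{\lfloor N/2\rfloor}$.
\end{lemma}

\begin{proof}
Two distinct sets of the same size $i\le N/2$ that share an element must cross. So each element lies in at most $m$ members of size $i$, and there are at most $mN/i$ such members. Sum over $i\le N/2$, and double to account for complements.
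\end{proof}

The second bound applies to vertex sets that are expensive to break into a few pieces.

\begin{definition}[Strong Sets]
Let $h\ge2$ be an integer. A set $X\subseteq V$ is \emph{$h$-strong} if every partition $\cQ$ of $X$ satisfies
\[
\ex(\cQ)\ge0\ \text{ if }|\cQ|\le h,\qquad\text{and}\qquad \ex(\cQ)\ge1\ \text{ if }|\cQ|=h.
\]
\end{definition}

\begin{lemma}[Crossing Lemma]\label{lem:cross}
Let $X$ be $h$-strong, and let $A_1,\dots,A_m$ be nonempty proper subsets of $X$ that are light in $X$ and cross pairwise. Then their Venn partition has fewer than $h$ cells. In particular, $m\le2^{h-1}$.
\end{lemma}

The proof is in \S\ref{sec:extremal}.

\subsection{Number of Light Cuts}\label{sec:number}

\begin{theorem}[Few Light Cuts]\label{thm:light}
At most $2^knH_n$ subsets of $V$ are light.
\end{theorem}

\begin{proof}
Among the partitions of $V$ with at most $k$ parts, let $\cP$ have the least excess. Then $\ex(\cP)\le\ex(\{V\})=0$. By~\eqref{eq:opt}, a partition with exactly $k$ parts has excess at least $1$. Hence $|\cP|<k$, and $h:=k-|\cP|+1$ is at least $2$.

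Every $X\in\cP$ is $h$-strong. Indeed, replace $X$ by a partition $\cQ$ of $X$ with $|\cQ|\le h$. The result has at most $k$ parts and excess $\ex(\cP)+\ex(\cQ)$, so $\ex(\cQ)\ge0$ by minimality. If $|\cQ|=h$, the result has exactly $k$ parts, so $\ex(\cQ)\ge1-\ex(\cP)\ge1$.

In particular, splitting a part of $\cP$ in two costs at least $1$, so a light set $A$ splits at most one part. At most $2^k$ sets split no part. If $A$ splits $X$, then $A\cap X$ is light in $X$. Lemmas~\ref{lem:lom} and~\ref{lem:cross} leave at most $2^h|X|H_{\lfloor n/2\rfloor}$ choices for $A\cap X$, and there are $2^{|\cP|-1}=2^{k-h}$ choices for $A\setminus X$. Summing over $X$ gives at most $2^k+2^knH_{\lfloor n/2\rfloor}\le2^knH_n$ light sets.
\end{proof}

\section{The \texttt{MinKCut} Algorithm}\label{sec:algo}

\subsection{The Algorithm Description}

Set
\[
\tau:=5k^2\qquad\text{and}\qquad B:=k2^{k+2}nH_n.
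\]
The algorithm repeats the contraction procedure of Karger and Stein~\cite{KS96}, and finishes each run by brute force. It is unaffected by scaling the weights, so it need not know $\lambda_k$.

\begin{algorithm}[H]
\caption{\texttt{MinKCut}$(G,k)$}
\begin{algorithmic}[1]
\For{each of $\lceil 3kB^k\ln n\rceil$ independent runs}
  \State Make each vertex a \emph{supernode}.
  \While{there are more than $\tau$ supernodes}
    \State Pick an edge between distinct supernodes, with probability proportional to its weight.
    \State Merge these two supernodes.
  \EndWhile
  \State Record every partition of $V$ into $k$ parts that are unions of supernodes.
\EndFor
\State \Return the recorded partitions of least weight, without duplicates.
\end{algorithmic}
\end{algorithm}

By~\eqref{eq:opt}, there is always an edge to pick.

\subsection{Correctness}

Fix a minimum $k$-cut, with edge set $K$, and consider one run. We say that $K$ \emph{survives} as long as no edge of $K$ is picked. While it survives, every supernode lies within one of its parts. So all edges of $K$ join distinct supernodes, and if $K$ survives to the end, it is recorded.

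We follow the light sets that have enough boundary outside $K$:
\[
\cF:=\Bigl\{A\subseteq V:\ d(A)<2\ \text{ and }\ w(\partial A\setminus K)\ge1+\tfrac1{2k}\Bigr\}.
\]
A set is \emph{alive} if it is a union of supernodes. It stops being alive, for good, exactly when an edge of its boundary is picked. In a state with $r\ge\tau$ supernodes and $s$ alive members of $\cF$, define the potential
\[
\Phi:=(r-\tau+1)+2ks\ \ge\ 1.
\]
Let $E'$ be the set of edges outside $K$ that join distinct supernodes. Picking $e\in E'$ lowers $\Phi$ by
\[
\Delta(e):=1+2k\cdot\bigl|\{A\in\cF:\ A\text{ is alive and }e\in\partial A\}\bigr|.
\]

\begin{lemma}[Drift]\label{lem:drift}
If $K$ has survived so far and $r>\tau$, then $\sum_{e\in E'}w(e)\Delta(e)\ge\Phi$.
\end{lemma}

\begin{proof}
A light supernode $S$ is of at least one of three kinds.
\begin{itemize}
\item $S\in\cF$. There are at most $s$ of these.
\item $d(S)<1+\frac1k$. There are at most $k-2$ of these. Otherwise, isolating $k-1$ of them gives $k$ parts of weight less than $(k-1)(1+\frac1k)<k$, contrary to~\eqref{eq:opt}.
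\item $w(\partial S\cap K)>\frac1{2k}$. There are at most $4k^2$ of these, since $\sum_S w(\partial S\cap K)=2w(K)=2k$.
\end{itemize}
All other supernodes have $d(S)\ge2$. As $\sum_Sd(S)=2(w(E')+k)$, we get
\[
w(E')\ \ge\ r-s-(k-2)-4k^2-k\ \ge\ r-s-\tau+1.
\]
For an alive set $A$ we have $\partial A\setminus K\subseteq E'$. Therefore
\[
\sum_{e\in E'}w(e)\Delta(e)=w(E')+2k\sum_{\text{alive }A\in\cF}w(\partial A\setminus K)\ \ge\ (r-s-\tau+1)+(2k+1)s=\Phi.\qedhere
\]
\end{proof}

\begin{lemma}[Survival]\label{lem:survive}
Each run records $K$ with probability at least $B^{-k}$.
\end{lemma}

\begin{proof}
If $n\le\tau$, every run records $K$, so assume $n>\tau$. We show by induction on $r$ that, from any state in which $K$ has survived so far, it survives to the end with probability at least $\Phi^{-k}$. For $r=\tau$ this holds because $\Phi\ge1$.

For $r>\tau$, the edges available to be picked are those of $E'\cup K$, of total weight $w(E')+k$. By induction, the convexity of $x\mapsto x^{-k}$, and Lemma~\ref{lem:drift}, the survival probability is at least
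\[
\sum_{e\in E'}\frac{w(e)}{w(E')+k}\,\bigl(\Phi-\Delta(e)\bigr)^{-k}
\ \ge\ \Phi^{-k}\sum_{e\in E'}\frac{w(e)}{w(E')+k}\Bigl(1+\frac{k\Delta(e)}{\Phi}\Bigr)
\ \ge\ \Phi^{-k}.
\]
By Theorem~\ref{thm:light}, the initial potential is at most $n+2k\cdot2^knH_n\le B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
A run records at most $k^\tau$ partitions, and it records each minimum $k$-cut with probability at least $B^{-k}$. So there are at most $k^\tau B^k=O(n^k\log^kn)$ minimum $k$-cuts.
\end{proof}

\subsection{Running Time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A given minimum $k$-cut is missed by all runs with probability at most $e^{-3k\ln n}=n^{-3k}$. By Theorem~\ref{thm:count} and a union bound, all minimum $k$-cuts are recorded with probability $1-O(n^{-k})$. In that case the output is exactly the set of minimum $k$-cuts.

As usual, arithmetic on weights has unit cost. Keep the matrix of total weights between supernodes, together with its row sums. One contraction samples a row, samples an entry in that row, and merges two rows and two columns, all in $O(n)$ time. The recorded partitions of a run, of which there are at most $k^\tau$, are evaluated and written down in $O(n^2)$ time. Duplicates are removed by radix sort, after numbering the parts of each partition in order of their first vertices. So each run costs $O(n^2)$, and the total is $O(B^kn^2\log n)=O(n^{k+2}\log^{k+1}n)$. Finally, $k+2<1.981k$ for $k\ge3$.
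\end{proof}

\section{The Extremal Problem}\label{sec:extremal}

It remains to prove the Crossing Lemma. Throughout this section, $X$ is $h$-strong. We first show that the Venn partition of crossing light sets is cheap, provided it is small.

\begin{claim}[Spanning Tree Bound]\label{clm:mst}
Let $A_1,\dots,A_m$ be nonempty proper subsets of $X$ that are light in $X$ and cross pairwise. If their Venn partition $\cQ$ has at most $h$ cells, then $\ex(\cQ)<1$.
\end{claim}

\begin{proof}
For $m=0$ we have $\cQ=\{X\}$, with excess $0$, so let $m\ge1$. For $u,v\in X$, let $\ell(uv)$ be the number of sets $A_i$ that contain exactly one of $u$ and $v$. Let $T$ be a minimum spanning tree of the complete graph on $X$ under the lengths $\ell$.

The length $\ell(T)$ is the sum, over $i$, of the number of tree edges leaving $A_i$. Each term is at least $1$. If two terms were equal to $1$, then deleting at most two tree edges would leave at most three subtrees, none of them split by either set, and the two sets would not cross. Hence
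\begin{equation}\label{eq:tree}
\ell(T)\ge2m-1.
\end{equation}

For $t=1,\dots,m$, delete the tree edges of length at least $t$, and let $\cQ_t$ be the resulting partition of $X$ into subtrees. Then $\sum_t(|\cQ_t|-1)=\ell(T)$. Vertices $u,v$ in different parts of $\cQ_t$ have $\ell(uv)\ge t$, since otherwise $uv$ could replace a longer edge of $T$. So an edge $e$ of $G[X]$ joins different parts of $\cQ_t$ for at most $\ell(e)$ values of $t$, and
\begin{equation}\label{eq:levels}
\sum_{t=1}^m w(\cQ_t)\ \le\sum_{e\in E(G[X])}w(e)\,\ell(e)=\sum_{i=1}^m d_X(A_i)<2m.
\end{equation}

Two vertices share a part of $\cQ_1$ exactly when $\ell(uv)=0$, so $\cQ_1=\cQ$. Every $\cQ_t$ is a coarsening of $\cQ_1$. It therefore has at most $h$ parts, and so has nonnegative excess. By~\eqref{eq:tree} and~\eqref{eq:levels},
\[
\ex(\cQ)\le\sum_{t=1}^m\ex(\cQ_t)=\sum_{t=1}^mw(\cQ_t)-\ell(T)<2m-(2m-1)=1.\qedhere
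\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
Suppose that the Venn partition has at least $h$ cells. We find a partition of $X$ with exactly $h$ parts and excess less than $1$, which is impossible because $X$ is $h$-strong.

Let $j$ be the first index for which the Venn partition of $A_1,\dots,A_j$ has at least $h$ cells. Let $\cQ$ be the Venn partition of $A_1,\dots,A_{j-1}$. Then $|\cQ|<h$, so $\ex(\cQ)<1$ by Claim~\ref{clm:mst}. The set $A_j$ splits $g\ge h-|\cQ|$ cells of $\cQ$.
\begin{itemize}
\item If $g=1$, the Venn partition of $A_1,\dots,A_j$ has exactly $h$ cells. Its excess is less than $1$ by Claim~\ref{clm:mst}.
\item If $g\ge2$, the $g$ splits cut disjoint sets of edges, of total weight at most $d_X(A_j)<2$. Their average cost is thus less than $1$. Perform only the $h-|\cQ|$ cheapest splits, whose average cost is also less than $1$. This gives exactly $h$ parts and does not increase the excess.
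\end{itemize}
Hence there are at most $h-1$ cells. The sets $A_i$ are distinct unions of cells, so $m\le2^{h-1}$.
\end{proof}

\end{document}
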